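# A SHORT PROOF OF EXEL'S THEOREM ON NONCOMMUTATIVE CARTAN SUBALGEBRAS

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification:* 46L45, 46L55, 20M18.

*Keywords:* Cartan subalgebras, conditional expectations, inverse semigroups, Fell bundles.

**Abstract.** R. Exel proved that a separable C\*-algebra with a generalized Cartan subalgebra is the reduced cross-sectional algebra of a Fell bundle over an inverse semigroup. We give a short, self-contained proof. It rests on the observation that, for a slice $M$ and a conditional expectation $P$, the rule $mn^*\mapsto mP(n^*)$ defines a virtual commutant. Uniqueness of the conditional expectation follows along the way, and separability is not needed.

## 1. Introduction

Renault [9], continuing work of Feldman and Moore [4] and of Kumjian [5], described Cartan subalgebras of separable C\*-algebras by means of twisted étale groupoids. Exel [3] then found a version of this theory in which the subalgebra $B\subseteq A$ may be noncommutative. Maximal abelianness gives way to the condition

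**(Max′)** every $B$-bimodule map from a closed two-sided ideal of $B$ to $A$ takes its values in $B$,

and the groupoid gives way to a Fell bundle over an inverse semigroup. The fibers of this bundle are *slices*, that is, closed $B$-bimodules consisting of normalizers. Exel's main theorem [3: 14.5] asserts that the reduced cross-sectional algebra of the bundle is $A$. (We follow the numbering of the 2008 preprint. In the journal version this is Theorem 14.7.)

The main difficulty is to show that a conditional expectation $P:A\to B$ leaves every slice $M$ invariant. To apply (Max′) one has to produce a bimodule map, or *virtual commutant*, out of $P$ and $M$. In [3] this is done in four steps:

* Kasparov's stabilization theorem provides a frame $\{u_i\}$ for $M$.
* The series $\sum_iP(u_i)P(u_i^*)$ is shown to converge strictly to a central multiplier $\tau$.
* Approximation arguments with fractional powers of $\tau$ identify the closure of $P(M)$.
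* The map $P(m)\mapsto\tau^{1/2}m$ is shown to be a virtual commutant.

Kwaśniewski and Meyer [6] removed the separability hypothesis and found many characterizations of these subalgebras. As their introduction explains, the nonseparable extension is obtained by replacing frames with special approximate units from [1]. They describe the reduced algebra through the bidual-valued expectation of Buss, Exel and Meyer [2].

Our purpose is to show that a more obvious virtual commutant does the job, namely

$$\theta(mn^*)=mP(n^*),\qquad m,n\in M.$$

One line of algebra shows that $\theta$ is well defined and contractive. By (Max′) the element $mP(m^*)$ then lies in the ideal $M\cap B$. It is therefore fixed by $P$, and so equals $P(m)P(m)^*$. This forces $P(m)\in M\cap B$. No frames, special approximate units, multiplier algebras or biduals are involved.

The rest of the proof also becomes short. We keep Exel's original definition of the reduced algebra, in terms of functionals induced from pure states. The invariance of slices lets us compute these functionals directly, and their existence and positivity are read off from the answer. Thus we need neither the general induction theory of [3: Sections 4–8] nor its replacement in [2].

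The theorems proved here are due to Exel and, without separability, to Kwaśniewski and Meyer. Our contribution is the proof, whose ancestry is as follows. It is folklore that $uP(u^*)$ commutes with $B$ when $u$ is a unitary normalizer, and $\theta$ is the form this takes for a general slice. Moving an inner product of $M$ across $P$ is a device already used in [3: 11.5]. The map $\theta$ obeys the same identity as the generalized Fourier coefficients that [6: Section 2.4] constructs on reduced crossed products. Finally, the preliminaries on slices, the dichotomy (4.3) and the closing GNS argument follow [3]. They are proved again here, so that no result of [2], [3] or [6] is assumed.

Section (2) sets up slices and admissible semigroups. Section (3) contains the argument just sketched. In Section (4) we define the reduced algebra and compute the induced functionals, and in Section (5) we prove the main theorem.

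## 2. Slices and admissible semigroups

This section introduces the objects that appear in the statement of the theorem.

**2.1. Standing Hypothesis.** Throughout, $A$ is a C\*-algebra and $B$ is a closed \*-subalgebra containing an approximate unit $\{w_i\}_i$ for $A$.

**2.2. Convention.** Ideals are closed and two-sided, and their approximate units consist of positive contractions. For subsets $X,Y\subseteq A$, we write $XY$ for the *closed linear span* of the products $xy$, with $x\in X$ and $y\in Y$.

We use only textbook facts about C\*-algebras, for which see [8], and one fact about semigroups [7: 1.1.3]. The latter says that if every element $s$ of a semigroup admits a $t$ with $sts=s$ and $tst=t$, and if the idempotents commute, then the semigroup is an inverse semigroup.

**2.3. Definition.** Let $N(B)$ be the set of *normalizers*, meaning the elements $a\in A$ with $a^*Ba\subseteq B$ and $aBa^*\subseteq B$. A *slice* is a closed $B$-sub-bimodule of $A$ contained in $N(B)$.

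**2.4. Proposition.**

(i) *A closed $B$-sub-bimodule $M\subseteq A$ is a slice if and only if $M^*M\subseteq B$ and $MM^*\subseteq B$. In that case $M^*M$, $MM^*$ and $M\cap B$ are ideals of $B$.*

(ii) *Every normalizer belongs to a slice.*

(iii) *The slices form an inverse semigroup $\mathfrak S_{A,B}$, with product $MN$ and inverse $M^*$. Its idempotents are the ideals of $B$, and its order is inclusion. In particular $MJ=J$ whenever $J$ is an ideal of $B$ contained in the slice $M$.*

*Proof.* (i) If $M$ is a slice and $m\in M$, then $m^*m=\lim_i m^*w_im\in B$. Polarization gives $M^*M\subseteq B$, and similarly $MM^*\subseteq B$. The converse holds because $m^*Bm\subseteq M^*M$ and $mBm^*\subseteq MM^*$. The three spaces listed are closed sub-bimodules of $B$, hence ideals.

(ii) If $a\in N(B)$, then $BaB$ is a slice by (i), and it contains $a$ by (2.1).

(iii) By (i), products and adjoints of slices are slices. For $m\in M$ we have

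$$m=\lim_{k\to\infty}(mm^*)^{1/k}m\in MM^*M\subseteq M,$$

so $M=MM^*M$, and likewise $M^*=M^*MM^*$. If $MM=M$, then $M^*=(M^*M)(MM^*)\subseteq B$, so $M$ is an ideal of $B$. Conversely, ideals of $B$ are idempotent slices, and they commute because $JK=J\cap K$. Hence $\mathfrak S_{A,B}$ is an inverse semigroup.

By definition $N\le M$ means $N=MN^*N$, which implies $N\subseteq M$. If conversely $N\subseteq M$, then

$$N=NN^*N\subseteq MN^*N\subseteq MM^*N\subseteq N,$$

so $N\le M$. For an ideal $J\subseteq M$ this reads $J=MJ$. ∎

**2.5. Definition.** A subset $\mathfrak S\subseteq\mathfrak S_{A,B}$ closed under products and adjoints is an *admissible semigroup* if

(i) its members span a dense subspace of $A$, and

(ii) whenever $M\in\mathfrak S$ and $b\in M\cap B$, there is $J\in\mathfrak S$ with $b\in J\subseteq M\cap B$.

This is the notion of [3: 13.7], where a second, equivalent form of (ii) is also given. The slice $J$ in (ii) is an ideal of $B$, so it belongs to the set $E(\mathfrak S)$ of idempotents of $\mathfrak S$.

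**2.6. Proposition.** *If $N(B)$ generates $A$, then $\mathfrak S_{A,B}$ is admissible. If $A$ is also separable, there is a countable admissible semigroup.*

*Proof.* The set $N(B)$ is closed under products and adjoints, so its span is dense in $A$. The first claim now follows from (2.4.ii), with $J=M\cap B$ in (2.5.ii). For the second, place each term of a dense sequence of $N(B)$ in a slice. Then close this countable family under products, adjoints and the operation $M\mapsto M\cap B$. ∎

## 3. Virtual commutants and conditional expectations

By a conditional expectation we mean a positive contractive $B$-bimodule map $P:A\to B$ that is the identity on $B$. In particular $P(a^*)=P(a)^*$.

**3.1. Definition.** A *virtual commutant* is a linear $B$-bimodule map from an ideal of $B$ to $A$. Thus (Max′) says that every virtual commutant has its range in $B$.

The following lemma is the heart of the paper.

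**3.2. Lemma.** *Let $P:A\to B$ be a conditional expectation and let $M$ be a slice. There is a virtual commutant $\theta:MM^*\to A$ such that*

$$\theta(mn^*)=mP(n^*),\qquad\forall\,m,n\in M.$$

*Proof.* Given finitely many $m_j,n_j\in M$, put

$$x=\sum_j m_jn_j^*\qquad\text{and}\qquad z=\sum_j m_jP(n_j^*).$$

Then $z\in M$, so each $z^*m_j$ lies in $B$ by (2.4.i). Therefore

$$z^*z=\sum_j z^*m_jP(n_j^*)=\sum_jP(z^*m_jn_j^*)=P(z^*x).$$

It follows that $\|z\|^2\le\|z\|\,\|x\|$, whence $\|z\|\le\|x\|$. So $x\mapsto z$ is a well defined linear contraction, and it extends by continuity to a map $\theta$ on the ideal $MM^*$. For $b\in B$ and $m,n\in M$ we have

$$\theta(bmn^*)=bmP(n^*)=b\,\theta(mn^*),$$

$$\theta(mn^*b)=\theta\big(m(b^*n)^*\big)=mP(n^*b)=\theta(mn^*)\,b.$$

By linearity and continuity, $\theta$ is a bimodule map. ∎

**3.3. Theorem.** *Assume (Max′), and let $P:A\to B$ be a conditional expectation. Then $P(M)\subseteq M\cap B$ for every slice $M$.*

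*Proof.* Let $m\in M$. The element $mP(m^*)=\theta(mm^*)$ lies in $M$ because $MB\subseteq M$, and it lies in $B$ by (Max′). Hence

$$P(m)P(m)^*=P\big(mP(m^*)\big)=mP(m^*)\in M\cap B.$$

By the C\*-identity, the image of $P(m)$ in the C\*-algebra $B/(M\cap B)$ is zero. ∎

The uniqueness theorem [3: 12.3] is not needed below, but it is now immediate.

**3.4. Corollary.** *Assume (Max′), and suppose that $N(B)$ generates $A$. Then there is at most one conditional expectation $P:A\to B$.*

*Proof.* Let $M$ be a slice, let $m\in M$, and let $\{u_i\}_i$ be an approximate unit for $M\cap B$. By (2.4.iii) we have $mu_i\in B$. So (3.3) gives

$$P(m)=\lim_iP(m)u_i=\lim_iP(mu_i)=\lim_i mu_i.$$

The last expression does not involve $P$, and the slices span a dense subspace of $A$ by (2.6). ∎

## 4. The Fell bundle and its reduced cross-sectional algebra

**4.1. Definition.** Under (2.1), we call $B$ a *generalized Cartan subalgebra* of $A$ if

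(i) (Max′) holds,

(ii) $N(B)$ generates $A$, and

(iii) there is a conditional expectation $P:A\to B$ such that $a=0$ whenever $P(c^*ab)=0$ for all $b,c\in A$.

Condition (iii) is the weak form of faithfulness allowed in [3: 12.1]. A faithful expectation in the usual sense satisfies it, as one sees by taking $c=a$ and $b=w_i$.

For the rest of the paper we fix a generalized Cartan subalgebra $B$, its expectation $P$, and an arbitrary admissible semigroup $\mathfrak S$. Together, (3.3) and (2.5.ii) yield the following:

$$\text{if } m\in M\in\mathfrak S,\ \text{ there is } J\in E(\mathfrak S)\ \text{ with }\ P(m)\in J\subseteq M.\tag{$\dagger$}$$

The Fell bundle $\mathcal A$ over $\mathfrak S$ has fiber $M$ over the element $M$. Its multiplication, involution and inclusion maps are those of $A$, from which it inherits the Fell bundle axioms. Let $\mathcal E$ be its restriction to $E(\mathfrak S)$.

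A *representation* of $\mathcal E$ in a C\*-algebra is a family of \*-homomorphisms $\pi_J$, defined on the ideals $J\in E(\mathfrak S)$, such that

$$\pi_J(a)\pi_K(b)=\pi_{JK}(ab),\qquad\text{and}\qquad\pi_K|_J=\pi_J\ \text{ if } J\subseteq K.$$

The algebra $C^*(\mathcal E)$ is the C\*-algebra generated by a universal representation $\{\pi^u_J\}_J$. The inclusions $J\subseteq B$ form a representation, so there is a \*-homomorphism $q:C^*(\mathcal E)\to B$ with $q(\pi_J^u(b))=b$.

**4.2. Proposition.** *The map $q$ is an isomorphism.*

*Proof.* For $a\in K$ and $b\in J$ we have $\pi^u_K(a)\pi^u_J(b)=\pi^u_{KJ}(ab)=\pi^u_J(ab)$, and similarly in the other order. So the spaces $I_J=\pi_J^u(J)$ are ideals of $C^*(\mathcal E)$, and their span is dense. Clearly $q$ is injective on each of them. If $q(x)=0$, then $xI_J\subseteq I_J\cap\operatorname{Ker}(q)=\{0\}$ for every $J$, so $x=0$.

The range of $q$ is closed, and by $(\dagger)$ it contains $P(M)$ for every $M\in\mathfrak S$. By (2.5.i) it contains $P(A)=B$. ∎

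From now on we identify $C^*(\mathcal E)$ with $B$. A state $\varphi$ of $B$ is said to be *supported* on an ideal $J$ if $\varphi(b)=\lim_i\varphi(bu_i)$ for all $b\in B$ and every approximate unit $\{u_i\}_i$ of $J$. Let $\operatorname{supp}(\varphi)$ be the set of all $J\in E(\mathfrak S)$ on which $\varphi$ is supported.

**4.3. Lemma.** *If a pure state $\varphi$ of $B$ does not vanish on an ideal $J$, then it is supported on $J$.*

*Proof.* Let $(\sigma,H,\xi)$ be the GNS representation of $\varphi$. The closed span of $\sigma(J)H$ is nonzero and invariant, so it equals $H$ by irreducibility. Thus $\sigma(u_i)\to1$ strongly, and $\varphi(bu_i)=\langle\sigma(b)\sigma(u_i)\xi,\xi\rangle\to\varphi(b)$. ∎

We next recall the construction of the reduced algebra from [3: 7.4, 8.5]. Let $\mathcal L(\mathcal A)=\bigoplus_{M\in\mathfrak S}M\delta_M$ be the algebraic direct sum of the fibers. It is a \*-algebra under

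$$(m\delta_M)(n\delta_N)=mn\,\delta_{MN},\qquad(m\delta_M)^*=m^*\delta_{M^*}.$$

**4.4. Definition.** Given a pure state $\varphi$ of $B$, let $\tilde\varphi$ be the linear functional on $\mathcal L(\mathcal A)$ determined by

$$\tilde\varphi(m\delta_M)=\begin{cases}\lim_i\varphi(mu_i),&\text{if some } J\in\operatorname{supp}(\varphi)\text{ is contained in } M,\\[2pt]0,&\text{otherwise.}\end{cases}$$

In the first clause $\{u_i\}_i$ is an approximate unit for such a $J$. Let $H_{\tilde\varphi}$ be the Hausdorff completion of $\mathcal L(\mathcal A)$ for the form $\langle x,y\rangle=\tilde\varphi(y^*x)$, and let $\Upsilon_{\tilde\varphi}$ be the representation of $\mathcal L(\mathcal A)$ on it by left multiplication.

The *reduced cross-sectional algebra* $C^*_{\rm red}(\mathcal A)$ is the Hausdorff completion of $\mathcal L(\mathcal A)$ for the seminorm

$$|||x|||=\sup_\varphi\|\Upsilon_{\tilde\varphi}(x)\|,$$

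the supremum being taken over all pure states of $B$. We write $\pi_M^{\rm red}(m)$ for the class of $m\delta_M$.

This definition presupposes that $\tilde\varphi$ is well defined and positive, and that each $\Upsilon_{\tilde\varphi}(x)$ is a well defined bounded operator. We assume none of this, as it will follow from (4.5) and the proof of (5.1). Consider the \*-homomorphism

$$\Phi:\mathcal L(\mathcal A)\to A,\qquad\Phi(m\delta_M)=m,$$

which has dense range by (2.5.i).

**4.5. Proposition.** *For every pure state $\varphi$ of $B$, the functional $\tilde\varphi$ is well defined and equals $\varphi\circ P\circ\Phi$. In particular it is positive.*

*Proof.* Let $m\in M\in\mathfrak S$.

CASE 1: Some $J\in\operatorname{supp}(\varphi)$ is contained in $M$. If $\{u_i\}_i$ is an approximate unit for $J$, then $mu_i\in MJ=J\subseteq B$ by (2.4.iii). Hence

$$\varphi(mu_i)=\varphi\big(P(mu_i)\big)=\varphi\big(P(m)u_i\big)\longrightarrow\varphi\big(P(m)\big).$$

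So the limit in (4.4) exists and equals $\varphi(P(m))$, whatever $J$ and $\{u_i\}_i$ are chosen.

CASE 2: No member of $\operatorname{supp}(\varphi)$ is contained in $M$. By $(\dagger)$ there is $J\in E(\mathfrak S)$ with $P(m)\in J\subseteq M$. Since $J\notin\operatorname{supp}(\varphi)$, the state $\varphi$ vanishes on $J$ by (4.3). Thus $\varphi(P(m))=0=\tilde\varphi(m\delta_M)$. ∎

**4.6. Remark.** In [3: 7.4] the formula in (4.4) is derived from a description of $\tilde\varphi$ as the limit of a net $\{\tilde\varphi_J\}$, indexed by $\operatorname{supp}(\varphi)$ under reverse inclusion. There $\tilde\varphi_J(m\delta_M)$ is $\lim_i\varphi(mu_i)$ if $J\subseteq M$, and zero otherwise. The two descriptions are easily seen to agree.

Indeed, let $J,K\in\operatorname{supp}(\varphi)$ have approximate units $\{u_i\}_i$ and $\{v_j\}_j$. Since $\varphi(b)=\lim_i\lim_j\varphi(bu_iv_j)$, the state $\varphi$ is nonzero on $JK$. So $JK\in\operatorname{supp}(\varphi)$ by (4.3), and the index set is directed. The two cases above then show that $\tilde\varphi_J(m\delta_M)$ is eventually equal to $\varphi(P(m))$.

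## 5. The Fell bundle model

We can now prove Exel's theorem.

**5.1. Theorem.** *Let $B$ be a generalized Cartan subalgebra of a C\*-algebra $A$. Let $\mathfrak S$ be any admissible semigroup, and let $\mathcal A$ be the associated Fell bundle. There is an isomorphism $\Psi:C^*_{\rm red}(\mathcal A)\to A$ such that*

$$\Psi\big(\pi^{\rm red}_M(m)\big)=m,\qquad\forall\,M\in\mathfrak S,\quad\forall\,m\in M.$$

*The maps $\pi_J^{\rm red}$, for $J\in E(\mathfrak S)$, induce an embedding of $C^*(\mathcal E)$ in $C^*_{\rm red}(\mathcal A)$, and $\Psi(C^*(\mathcal E))=B$. Admissible semigroups exist, and a countable one exists if $A$ is separable.*

*Proof.* For each pure state $\varphi$ of $B$, let $(\rho_\varphi,K_\varphi,\xi_\varphi)$ be the GNS representation of $A$ associated with $\varphi\circ P$. By (4.5),

$$\tilde\varphi(y^*x)=\big\langle\rho_\varphi(\Phi(x))\xi_\varphi,\ \rho_\varphi(\Phi(y))\xi_\varphi\big\rangle,\qquad\forall\,x,y\in\mathcal L(\mathcal A).$$

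So the map $y\mapsto\rho_\varphi(\Phi(y))\xi_\varphi$ induces an isometry $H_{\tilde\varphi}\to K_\varphi$. It is onto because $\Phi$ has dense range, and it transforms left multiplication by $x$ into $\rho_\varphi(\Phi(x))$. Consequently $\Upsilon_{\tilde\varphi}(x)$ is a well defined bounded operator, and

$$\|\Upsilon_{\tilde\varphi}(x)\|=\|\rho_\varphi(\Phi(x))\|.$$

Suppose that $a\in A$ satisfies $\rho_\varphi(a)=0$ for every $\varphi$. Then $\varphi(P(c^*ab))=0$ for all $b,c\in A$ and every $\varphi$. Pure states separate the points of $B$, so $P(c^*ab)=0$, and hence $a=0$ by (4.1.iii). Thus $\bigoplus_\varphi\rho_\varphi$ is injective, and therefore isometric. We conclude that

$$|||x|||=\sup_\varphi\|\rho_\varphi(\Phi(x))\|=\|\Phi(x)\|,\qquad\forall\,x\in\mathcal L(\mathcal A).$$

It follows that $\Phi$ induces an isometric \*-homomorphism $\Psi:C^*_{\rm red}(\mathcal A)\to A$ with $\Psi(\pi_M^{\rm red}(m))=m$. Its range is closed and dense, so $\Psi$ is an isomorphism.

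By (4.2), the \*-homomorphism $\Psi^{-1}\circ q:C^*(\mathcal E)\to C^*_{\rm red}(\mathcal A)$ is injective. It sends $\pi^u_J(b)$ to $\pi_J^{\rm red}(b)$, so it is the embedding in the statement, and $\Psi$ maps its range onto $q(C^*(\mathcal E))=B$. The last assertion is (2.6). ∎
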